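\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage{fullpage}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{A Short Proof that the Rook Monoid is\\ Lexicographically Shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Can's theorem that the Bruhat-Chevalley-Renner order on the rook
monoid is EL-shellable. The proof starts from the definition of the order, uses only elementary
matrix operations and counting, and applies to Can's original labeling.
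\vspace{.2cm}

\noindent
\textbf{Keywords:} Rook monoid, Bruhat order, EL-labeling, rank conditions.\\
\noindent
\textbf{MSC: 05E45, 06A07, 20M32}
\end{abstract}

\section{\textbf{Introduction}}

Let $P$ be a finite graded poset with a least and a greatest element, and suppose that its
covering relations $x\lessdot y$ carry labels from a totally ordered set. Reading a saturated
chain from the bottom up gives a sequence of labels, and the chain is {\em increasing} if this
sequence is weakly increasing. Following Bj\"orner~\cite{Bjorner80}, one speaks of an
{\em EL-labeling} if
\begin{enumerate}
\item[(1)] each interval of $P$ has exactly one increasing maximal chain, and
\item[(2)] the label sequence of this chain lexicographically precedes that of every other
maximal chain of the interval.
\end{enumerate}
Posets that admit such a labeling are {\em EL-shellable}.

The poset studied here is the {\em rook monoid} $R_n$, whose elements, the {\em rooks}, are the
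$n\times n$ partial permutation matrices. Write $B$ for the group of invertible upper triangular
complex $n\times n$ matrices. The rooks represent the $B\times B$-orbits on the space of all
complex $n\times n$ matrices~\cite{Renner86}, and the {\em Bruhat-Chevalley-Renner order} records
the inclusions among the Zariski closures of these orbits:
\begin{equation}\label{E:order}
x\leq y \iff BxB\subseteq \overline{ByB}.
\end{equation}
Our purpose is to give a simple proof of the following theorem.

\begin{Theorem}[Can \cite{Can}]\label{T:EL}
The poset $(R_n,\leq)$ is EL-shellable for every $n\geq 1$.
\end{Theorem}

Can's proof rests on the description of the order by Pennell, Putcha and Renner~\cite{PPR97}, and
on the dimension formula, the classification of covers and the comparison criterion of Can and
Renner~\cite{CR12}. It constructs the lexicographically first chain by cases, according to the type
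of the cover, whether the entry to be raised is zero, and whether the two ends of the interval have
equally many zeros.

We keep Can's labeling, but assume none of these results, and we replace the cases by one rule.
View a rook as a word, and place all the letters that it omits at position $n+1$. Each cover then
adds $1$ to the table of ranks of lower left submatrices on a rectangle. For $x<y$, find the lowest
level $a$ at which the tables of $x$ and $y$ differ, and then the smallest letter $b>a$ whose
position in $x$ is one where they differ at that level. The increasing chain begins by replacing
$a$ with $b$. The lemma that justifies this rule also shows that $R_n$ is graded and identifies
its covers.

Section~\ref{S:background} recalls earlier work and fixes notation. The labeling is given in
Section~\ref{S:labeling}, and Section~\ref{S:proofs} contains the proof. In Section~\ref{S:final}
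we deduce the second theorem of~\cite{Can}, which concerns the order complex $\Delta(P)$, the
simplicial complex of chains of a poset $P$.

\begin{Theorem}[Can \cite{Can}]\label{T:ball}
Every open interval of $R_n$ has a ball or a sphere as its order complex, and $\Delta(R_n)$ is a
ball of dimension $n^2$.
\end{Theorem}

\section{\textbf{Background}}\label{S:background}

\subsection{Shellability of Bruhat orders}

Edelman~\cite{Edelman81} proved that the Bruhat order on the symmetric group is EL-shellable.
Lexicographic shellings for other Coxeter groups were found by Proctor~\cite{Proctor82},
Bj\"orner and Wachs~\cite{BW82}, and Dyer~\cite{Dyer93}. For related results on $B\times B$-orbits
in reductive monoids and in group compactifications, see Putcha~\cite{Putcha02} and Chen and
Dyer~\cite{CD}.

Several ingredients of our proof are known. Its plan, which is to take the smallest available label
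at each step and to show that an increasing chain cannot skip it, goes back to Edelman. Rank
conditions for partial permutations appear in~\cite{Fulton92} and~\cite[Chapter 15]{MS05}. For
permutations, fitting a rectangle into the support of a difference of rank tables is a standard
way to prove the rank criterion for the Bruhat order~\cite[Theorem 2.1.5]{BB05}. The moves and the
function $\ell$ below are the covers and the length function of~\cite{CR12,Can}. What we add is the
uniform choice of a move in Lemma~\ref{L:key}, and the proof that results from it.

\subsection{The rook monoid}

Put $[n]=\{1,\dots,n\}$. We write a rook as a word $x=(x_1,\dots,x_n)$, where $x_k$ is the row of
the $1$ in column $k$, and $x_k=0$ if that column vanishes. Thus the rooks are the words of length
$n$ in the letters $0,1,\dots,n$ with no repeated positive letter. For $c\in[n]$, let $\pi_x(c)$ be
the position of $c$ in $x$, with the convention that
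\[
\pi_x(c)=n+1\quad\text{if $c$ does not occur in $x$.}
\]
The {\em rank table} of $x$ is the function
\[
r_x(p,q)=\#\{k<p:\ x_k>q\}=\#\{c>q:\ \pi_x(c)<p\}
\qquad (1\leq p\leq n+1,\ \ 0\leq q\leq n).
\]
It determines $x$, since $x_k>q$ exactly when $r_x(k+1,q)>r_x(k,q)$. We also set
\[
\ell(x)=x_1+\dots+x_n+\inv(x),\qquad \inv(x)=\#\{(k,l):\ k<l,\ x_k>x_l\}.
\]

\begin{Definition}\label{D:move}
Let $x\in R_n$, let $0\leq a<b\leq n$, and put $j=\pi_x(b)$. Suppose that $a$ occurs in $x$ before
position $j$, let $i<j$ be the last position at which it does, and suppose that
\begin{equation}\label{E:empty}
\text{no letter $c$ satisfies both}\quad a<c<b\quad\text{and}\quad i<\pi_x(c)\leq j.
\end{equation}
Let $z$ be the rook obtained from $x$ by writing $b$ in position $i$ and, if $j\leq n$, writing $a$
in position $j$. We call $x\to z$ a {\em move}, with {\em label} $(a,b)$ and {\em box}
\[
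\{(p,q):\ i<p\leq j,\ a\leq q<b\}.
\]
\end{Definition}

A move from $x$ is determined by its label $(a,b)$, and $\pi_z(c)=\pi_x(c)$ for $c\neq a,b$.

\begin{Lemma}\label{L:move}
If $x\to z$ is a move, then
\begin{enumerate}
\item[(i)] $r_z-r_x$ is the indicator function of its box;
\item[(ii)] $\ell(z)=\ell(x)+1$;
\item[(iii)] $x<z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The change in position $i$ adds $1$ to $r_x(p,q)$ for $p>i$ and $a\leq q<b$. The change in
position $j$, if there is one, cancels this for $p>j$.

(ii) No letter strictly between positions $i$ and $j$ lies in $\{a,\dots,b\}$. So if $j\leq n$, the
number of inversions grows by one. If $j=n+1$, then by (\ref{E:empty}) all of $a+1,\dots,b-1$ occur
before position $i$. Hence the number of inversions drops by $b-a-1$, while the sum of the letters
grows by $b-a$.

(iii) Put a scalar $t\neq0$ in row $b$ and column $i$ of the matrix $x$. If $j\leq n$, subtract
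$t^{-1}$ times column $i$ from column $j$. Then, if $a>0$, subtract $t^{-1}$ times row $b$ from
row $a$. Up to rescaling columns, the result is $z$. Since $i<j$ and $a<b$, all these operations are
multiplications by elements of $B$. Letting $t\to0$ gives $x\in\overline{BzB}$.
\end{proof}

\section{\textbf{An EL-labeling of $R_n$}}\label{S:labeling}

For a covering relation $x\lessdot z$ in $R_n$, let $i$ be the first position in which the two
words differ, and put
\[
F(x,z)=(x_i,z_i).
\]
Pairs are compared lexicographically. This is the labeling of~\cite{Can}, and on permutations it
is that of~\cite{Edelman81}. We prove Theorem~\ref{T:EL} in the following precise form.

\begin{Theorem}\label{T:main}
The poset $R_n$ is bounded and graded of rank $n^2$, and $F$ is an EL-labeling of it.
\end{Theorem}

\section{\textbf{Proofs}}\label{S:proofs}

\begin{Lemma}\label{L:key}
Let $x\neq y$ be rooks such that $D=r_y-r_x$ is nonnegative. Let $a\geq 0$ be least such that
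\[
A=\{p:\ D(p,a)>0\}
\]
is nonempty. Then some letter $b>a$ has $\pi_x(b)\in A$. For the least such $b$, there is a move
$x\to x^+$ with label $(a,b)$, and $r_{x^+}\leq r_y$.
\end{Lemma}

\begin{proof}
Suppose that $a\leq q\leq n$ and that no letter $c$ in $C=\{a+1,\dots,q\}$ has $\pi_x(c)\in A$.
We claim that
\begin{equation}\label{E:claim}
D(p,q)\geq D(p,a)\quad\text{for all $p$.}
\end{equation}
Indeed, $D(p,q)-D(p,a)$ equals
\[
E(p)=\#\{c\in C:\ \pi_x(c)<p\}-\#\{c\in C:\ \pi_y(c)<p\},
\]
and this formula also defines $E(n+2)=0$. If $E$ takes a negative value, let $p$ be largest with
$E(p)<0$. Then $E(p+1)>E(p)$, so $p=\pi_x(c)$ for some $c\in C$. Hence $p\notin A$, and
$E(p)=D(p,q)\geq0$. This contradiction proves the claim.

As $D(p,n)=0$ for all $p$, inequality (\ref{E:claim}) fails for $q=n$, and so $b$ exists. By the
minimality of $b$, the claim applies whenever $a\leq q<b$. Thus
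\begin{equation}\label{E:positive}
D(p,q)>0\quad\text{for all $p\in A$ and $a\leq q<b$.}
\end{equation}

By the minimality of $a$, each letter smaller than $a$ occupies the same positions in $x$ as
in $y$. Therefore
\[
D(p,a)=\#\{k<p:\ x_k=a\}-\#\{k<p:\ y_k=a\}.
\]
This is positive at $j=\pi_x(b)$, so there is a last position $i<j$ with $x_i=a$. On the range
$i<p\leq j$ the first count is constant and the second is weakly increasing, so
$D(p,a)\geq D(j,a)>0$. The whole range therefore lies in $A$. Now the minimality of $b$ gives
(\ref{E:empty}), so the move exists. By (\ref{E:positive}), $D$ is positive on its box, and
Lemma~\ref{L:move}(i) gives $r_{x^+}\leq r_y$.
\end{proof}

The known descriptions of the order and its covers (compare~\cite{PPR97,CR12,MS05}) follow at once.

\begin{Corollary}\label{C:order}
We have $x\leq y$ if and only if $r_x\leq r_y$. The covering relations of $R_n$ are exactly the
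moves, and $F$ assigns to each move its label. The poset $R_n$ is bounded and graded by $\ell$, of
rank $n^2$.
\end{Corollary}

\begin{proof}
The number $r_x(p,q)$ is the rank of the submatrix of $x$ in the rows $>q$ and the columns $<p$.
This rank is constant on $B\times B$-orbits, and an upper bound on it is a closed condition.
So $x\leq y$ implies $r_x\leq r_y$. Conversely, if $r_x\leq r_y$, then Lemma~\ref{L:key} and
induction on the sum of the values of $D$ give a sequence of moves from $x$ to $y$, and $x\leq y$
by Lemma~\ref{L:move}(iii).

The moves therefore generate the order. As each of them raises $\ell$ by one, they are its covers.
A move with label $(a,b)$ first alters the word in position $i$, where $a$ becomes $b$, which is
the assertion about $F$. Finally, $0\leq r_x(p,q)\leq\min(p-1,n-q)$, and these bounds are the rank
tables of $(0,\dots,0)$ and $(n,\dots,1)$, where $\ell$ equals $0$ and $n^2$.
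\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $x<y$, and take $D$, $a$, $A$, $b$ and $x^+$ from Lemma~\ref{L:key}, so that
$x\lessdot x^+\leq y$. Repeating this construction with $y$ fixed yields a maximal chain
$\mathfrak{c}:\ x\lessdot x^+\lessdot x^{++}\lessdot\cdots\lessdot y$ of $[x,y]$. We prove three
statements, each by induction on $\ell(y)-\ell(x)$.

\smallskip
{\em Step 1: $\mathfrak{c}$ is lexicographically first.}
Let $x\lessdot z\leq y$ have label $(a',b')$. Its box contains the point $(\pi_x(b'),a')$, so $D$
is positive there. Hence $a'\geq a$, and if $a'=a$, then $b'\geq b$. Thus $(a',b')\geq(a,b)$, with
equality only for $z=x^+$.

\smallskip
{\em Step 2: $\mathfrak{c}$ is increasing.}
Let $x^+\lessdot z\leq y$ have label $(a',b')$. Since $D\geq r_z-r_{x^+}$, the function $D$ is
positive at $(\pi_{x^+}(b'),a')$. Hence $a'\geq a$. If $a'=a$ and $b'<b$, then
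$\pi_x(b')=\pi_{x^+}(b')\in A$, contrary to the choice of $b$. Thus $(a',b')\geq(a,b)$.

\smallskip
{\em Step 3: no other maximal chain is increasing.}
It suffices to show that an increasing maximal chain of $[x,y]$ begins with the label $(a,b)$.
Suppose it does not. By Step 1, its first label is then larger than $(a,b)$.

The indicator functions of the boxes along the chain add up to $D$. So some move $u\to v$ of the
chain has the point $(\pi_x(b),a)$ in its box. Since $D(p,q)=0$ for $q<a$, the label of this move
has the form $(a,b')$. As the chain is increasing, every label up to and including this one has
the form $(a,c)$ with $c>b$. In particular $a<b<b'$, and the letter $b$ has not been moved, so
$\pi_u(b)=\pi_x(b)$. But then the letter $b$ violates condition (\ref{E:empty}) for the move
$u\to v$, a contradiction.
\end{proof}

\begin{Example}
For the interval from $(0,0,2)$ to $y=(3,0,1)$ in $R_3$, the construction runs as follows.
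\[
\begin{array}{c|c|c|c|c|c}
x & a & A & b & \pi_x(b) & x^+\\ \hline
(0,0,2) & 0 & \{2,3,4\} & 1 & 4 & (0,1,2)\\
(0,1,2) & 0 & \{2\}     & 1 & 2 & (1,0,2)\\
(1,0,2) & 1 & \{2,3\}   & 2 & 3 & (2,0,1)\\
(2,0,1) & 2 & \{2,3,4\} & 3 & 4 & (3,0,1)
\end{array}
\]
The increasing chain thus has the labels $(0,1),(0,1),(1,2),(2,3)$.
\end{Example}

\section{\textbf{Final remarks}}\label{S:final}

To deduce Theorem~\ref{T:ball} we need a bound on the intervals of length two. It is obtained
in~\cite{Can} by inspecting cases. We get it by completing each rook to a permutation, with a variant
of the completion used in~\cite{Fulton92,MS05}. Other comparisons between parts of $R_n$ and
symmetric groups are made in~\cite{CT,Thawinrak}. We use two standard facts about the Bruhat order
on a symmetric group~\cite[Lemmas 2.1.4 and 2.7.3]{BB05}. First, exchanging two letters that stand
in increasing order is a cover if no letter of intermediate value stands between them. Second,
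every interval of length two has four elements.

\begin{Proposition}\label{P:two}
An interval of length two in $R_n$ has at most four elements.
\end{Proposition}

\begin{proof}
Extend $x\in R_n$ to a word of length $2n$ by appending its missing positive letters in decreasing
order, and then zeros. A move with label $(a,b)$ acts on the extended word by exchanging the $a$ in
position $i$ with the $b$ to its right, and no letter between them lies in $\{a,\dots,b\}$. This is
clear for $j\leq n$. For $j=n+1$, the appended letters before $b$ exceed $b$, and those after $b$
are at most $a$ by (\ref{E:empty}). So the appended part is still weakly decreasing after the
exchange, as required.

Now rename the $n$ zeros of the extended word $0,-1,\dots,1-n$, from left to right. A zero never
passes another zero in a move, so it keeps its name. We obtain an injection from $R_n$ to the
permutations of $\{1-n,\dots,n\}$ which takes covers to Bruhat covers. It maps every interval of
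length two into a Bruhat interval of length two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ball}]
Let $\Delta$ be the order complex of the open interval between $x<y$. If it is empty, we regard it
as the sphere of dimension $-1$. Otherwise, $\Delta$ is pure and shellable, as this holds for the
open intervals of any graded EL-shellable poset~\cite[Theorem 2.3]{Bjorner80}. By
Proposition~\ref{P:two}, each face of codimension one lies in at most two facets. A finite pure
shellable complex with this property is a ball or a sphere, by a theorem of Danaraj and
Klee~\cite[p.~444]{DK74}.

In particular, removing the least and the greatest element of $R_n$ leaves a poset whose order
complex is a ball or a sphere of dimension $n^2-2$. Coning it twice gives $\Delta(R_n)$, which is
therefore a ball of dimension $n^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bjorner80}
A.~Bj\"orner, Shellable and Cohen-Macaulay partially ordered sets,
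{\em Trans. Amer. Math. Soc.} 260 (1980), 159--183.

\bibitem{BB05}
A.~Bj\"orner and F.~Brenti, {\em Combinatorics of Coxeter Groups},
Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BW82}
A.~Bj\"orner and M.~Wachs, Bruhat order of Coxeter groups and shellability,
{\em Adv. Math.} 43 (1982), 87--100.

\bibitem{Can}
M.~B.~Can, The rook monoid is lexicographically shellable, arXiv:1001.5104.

\bibitem{CR12}
M.~B.~Can and L.~E.~Renner, Bruhat-Chevalley order on the rook monoid,
{\em Turkish J. Math.} 36 (2012), 499--519.

\bibitem{CT}
M.~B.~Can and T.~Twelbeck, Lexicographic shellability of partial involutions, arXiv:1205.0062.

\bibitem{CD}
Y.~Chen and M.~Dyer, On the combinatorics of $B\times B$-orbits on group compactifications,
arXiv:math/0210311.

\bibitem{DK74}
G.~Danaraj and V.~Klee, Shellings of spheres and polytopes,
{\em Duke Math. J.} 41 (1974), 443--451.

\bibitem{Dyer93}
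M.~J.~Dyer, Hecke algebras and shellings of Bruhat intervals,
{\em Compositio Math.} 89 (1993), 91--115.

\bibitem{Edelman81}
P.~H.~Edelman, The Bruhat order of the symmetric group is lexicographically shellable,
{\em Proc. Amer. Math. Soc.} 82 (1981), 355--358.

\bibitem{Fulton92}
W.~Fulton, Flags, Schubert polynomials, degeneracy loci, and determinantal formulas,
{\em Duke Math. J.} 65 (1992), 381--420.

\bibitem{MS05}
E.~Miller and B.~Sturmfels, {\em Combinatorial Commutative Algebra},
Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem{PPR97}
E.~A.~Pennell, M.~S.~Putcha and L.~E.~Renner, Analogue of the Bruhat-Chevalley order for reductive
monoids, {\em J. Algebra} 196 (1997), 339--368.

\bibitem{Proctor82}
R.~A.~Proctor, Classical Bruhat orders and lexicographic shellability,
{\em J. Algebra} 77 (1982), 104--126.

\bibitem{Putcha02}
M.~S.~Putcha, Shellability in reductive monoids,
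{\em Trans. Amer. Math. Soc.} 354 (2002), 413--426.

\bibitem{Renner86}
L.~E.~Renner, Analogue of the Bruhat decomposition for algebraic monoids,
{\em J. Algebra} 101 (1986), 303--338.

\bibitem{Thawinrak}
W.~Thawinrak, {\em The M\"obius Function of the Rook Monoid},
undergraduate honors thesis, University of Minnesota, 2019.

\end{thebibliography}

\end{document}
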